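# A UNIFORM SUBCONVEXITY BOUND FOR L-SERIES OF HALF-INTEGRAL WEIGHT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a holomorphic or Maass cuspidal Hecke eigenform of half-integral weight and fixed level, with spectral parameter $r$. For every primitive character $\chi$ whose modulus $q$ is prime to the level we prove
$$L(\tfrac12+it,f,\chi)\ll_\varepsilon \bigl(q(1+|t|+|r|)\bigr)^{9/20+\varepsilon}.$$
For holomorphic forms $t$ is unrestricted, and for Maass forms we exclude the conductor-dropping range around $t=\pm r$. In particular this gives subconvexity in the eigenvalue aspect for Maass forms of weight $\frac12$.

## 1. Introduction and statement of results

We shall estimate the Dirichlet series of a Hecke eigenform of half-integral weight on the critical line, with the form, the height and a twisting character all varying together. First we fix the notation and recall what is known. The basic theory may be found in G. Shimura's paper [15].

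Let $4\mid N$, let $\psi$ be a character modulo $N$, and let $k\in\frac12+\mathbb Z$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(N)$ let $j(\gamma,z)=\epsilon_d^{-1}\left(\frac cd\right)(cz+d)^{1/2}$ be the theta multiplier. We consider a cusp form $f$ satisfying
$$f(\gamma z)=\psi(d)\Bigl(\frac{j(\gamma,z)}{|j(\gamma,z)|}\Bigr)^{2k}f(z),\qquad \bigl(y^2(\partial_x^2+\partial_y^2)-iky\partial_x+\tfrac14+r^2\bigr)f=0,$$
and we suppose that $f$ is an eigenfunction of the Hecke operators $T(p^2)$ for all primes $p\equiv1\pmod N$. Its Fourier expansion is
$$f(z)=\sum_{n\ne0}A(n)|n|^{-1/2}W_0(ny)e(nx),\qquad W_0(y)=W_{\operatorname{sgn}(y)k/2,\,ir}(4\pi|y|).$$
A holomorphic cusp form of weight $k$, multiplied by $y^{k/2}$, is of this kind with $ir=(k-1)/2$.

Unless all $A(n)$ with $n>0$ vanish, the Rankin–Selberg method allows us to normalize $f$ by
$$\sum_{1\le n\le x}|A(n)|^2\sim x\qquad(x\to\infty).\tag{1.1}$$
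In the holomorphic case this says that the mean value of $|f|^2$ is $\Gamma(k)$. For a primitive character $\chi$ modulo $q$ with $(q,N)=1$, where $q=1$ is allowed, put
$$L(s,f,\chi)=\sum_{n=1}^\infty A(n)\chi(n)n^{-s}\qquad(\Re s>1).$$
This series extends to an entire function, but in general it has no Euler product. Its analytic conductor has order $q^2(1+|t+r|)(1+|t-r|)$. We write
$$C=1+|t|+|r|,\qquad Q=qC,$$
and we assume, for a fixed $\eta>0$, that
$$(1+|t+r|)(1+|t-r|)\ge\eta C^2.\tag{1.2}$$
This holds with $\eta=\frac12$ if $f$ is holomorphic, and also if $t=0$. Under (1.2) the convexity bound is
$$L(\tfrac12+it,f,\chi)\ll Q^{1/2+\varepsilon}.\tag{1.3}$$
Throughout, implied constants may depend on $N$, $\eta$ and $\varepsilon$, and the small positive number $\varepsilon$ may change from line to line.

Conrey and Ghosh [4] showed that convexity can be sharp for series without an Euler product. Nevertheless J. Hoffstein suggested that the Lindelöf hypothesis should hold for Hecke eigenforms of half-integral weight (see [10]). For a fixed holomorphic $f$, E. M. Kıral [10] proved
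$$L(\tfrac12,f,\chi)\ll_f q^{3/8+\theta/4+\varepsilon}\qquad(\theta=\tfrac7{64}).\tag{1.4}$$
For holomorphic eigenforms of level 4 and $q=1$, Creech, Twiss, Wei and Zenz [5] recently obtained
$$L(\tfrac12,f)\ll k^{9/20+\varepsilon}\tag{1.5}$$
from an amplified second moment. Each of these results concerns a single parameter. We shall improve (1.3) in $r$, $t$ and $q$ simultaneously.

**THEOREM.** *If (1.1) and (1.2) hold, then for every primitive character $\chi$ modulo $q$ with $(q,N)=1$,*
$$L(\tfrac12+it,f,\chi)\ll_{N,\eta,\varepsilon}\bigl(q(1+|t|+|r|)\bigr)^{9/20+\varepsilon}.\tag{1.6}$$

Taking $t=0$ and $q=1$ gives

**Corollary 1.** For Hecke–Maass cusp forms of half-integral weight and fixed level,
$$L(\tfrac12,f)\ll(1+|r|)^{9/20+\varepsilon}.$$

Since (1.2) is automatic for holomorphic forms, we also have

**Corollary 2.** For holomorphic cuspidal eigenforms of weight $k$ and fixed level, and for all real $t$,
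$$L(\tfrac12+it,f,\chi)\ll\bigl(q(k+|t|)\bigr)^{9/20+\varepsilon}.$$

As far as we know, Corollary 1 is the first subconvex bound in the eigenvalue aspect for these series, and Corollary 2 is the first that is subconvex in $k,t,q$ jointly. The Theorem contains (1.5) with the same exponent. For fixed holomorphic $f$ and $t=0$, (1.4) remains sharper. We prove nothing in the level aspect or when (1.2) fails. Related results without an Euler product are Blomer's subconvex bound for a double Dirichlet series [1] and the twisted second moment of Dunn and Zaharescu [6].

The proof bounds the $L$-value by integrals of an automorphic function over thin neighbourhoods of surfaces in $SL_2(\mathbb R)$. It draws on several known ideas:

- Localized vectors are used as in Nelson–Venkatesh [13] and Nelson [12].
- The amplifier is that of Iwaniec–Sarnak [9]. Marshall [11] applied amplification to geodesic periods.
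- Passing to level $q$ for the twist goes back to Bykovskii [3]; see also Blomer–Harcos [2] and Yang [17] for integral weight.
- The estimate high in the cusp follows the idea of Soundararajan [16].

Quadratic characters cause an additional difficulty, because the theta multiplier makes the dual twist imprimitive. We treat them by means of Salié sums.

## 2. Beginning of proof

Let $G=SL_2(\mathbb R)$. Let $\mathfrak G$ be the group of pairs $(\gamma,J)$, where $\gamma\in G$, $J$ is holomorphic on the upper half-plane, and $J(z)^2/(cz+d)$ is a constant of modulus one. The product is
$$(\gamma,J)(\gamma',J')=(\gamma\gamma',J(\gamma'z)J'(z)).$$
We write $u$ for the central element $(I,u)$, and put
$$\mathbf n(x)=\left(\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right),1\right),\qquad \mathbf a(y)=\left(\left(\begin{smallmatrix}y^{1/2}&0\\0&y^{-1/2}\end{smallmatrix}\right),y^{-1/4}\right),$$
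$$\mathbf w=\left(\left(\begin{smallmatrix}0&-N^{-1/2}\\N^{1/2}&0\end{smallmatrix}\right),N^{1/4}(-iz)^{1/2}\right).$$
Let $\Gamma=\Gamma_1(N)$. For $(\ell,N)=1$ let $\Lambda_\ell$ consist of the matrices in $SL_2(\mathbb Q)$ with least common denominator $\ell$ which are congruent to $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ modulo $N$.

We need the following facts from [15, §1]. The map $\gamma\mapsto\gamma^*=(\gamma,j(\gamma,z))$ is a homomorphism on $\Gamma_0(N)$, and $\mathbf w$ normalizes $\Gamma^*$. For a prime $p\equiv1\pmod N$, the double coset $\Gamma^*\mathbf a(p^{-2})\Gamma^*$ projects bijectively onto $\Lambda_p$. We denote the inverse map again by $\gamma\mapsto\gamma^*$. The cosets $\Gamma^*\gamma^*$ in this double coset are represented by
$$\mathbf a(p^{-2})\mathbf n(b)\quad(b\bmod p^2),\qquad \Bigl(\frac bp\Bigr)\mathbf n(b/p)\quad(b\bmod p,\ p\nmid b),\qquad \mathbf a(p^2).\tag{2.1}$$
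In particular the double coset is stable under inversion and under conjugation by $\mathbf w$.

The matrices $H=\frac12\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, $E_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $E_-=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ act on functions by right differentiation. The Casimir operator is
$$\Omega=H^2+\tfrac12(E_+E_-+E_-E_+)=H^2-H+E_+E_-.$$
Lift $f$ to $F(\gamma,J)=f(\gamma i)(J(i)/|J(i)|)^{-2k}$. Then $F$ belongs to the space $\mathcal V$ of smooth cuspidal functions $\phi$ on $\mathfrak G$, bounded together with all their derivatives, for which
$$\phi(u\gamma^*g)=u^{-2k}\phi(g)\quad(\gamma\in\Gamma),\qquad \Omega\phi=-(\tfrac14+r^2)\phi,$$
$$\sum_{\gamma\in\Gamma\backslash\Lambda_p}\phi(\gamma^*g)=p\lambda_p\phi(g)\qquad(p\equiv1\bmod N).\tag{2.2}$$
Here $\lambda_p$ are the normalized Hecke eigenvalues of $f$. The function $|\phi|$ is defined on $\Gamma\backslash G$, and $\|\phi\|$ will be its $L^2$-norm for the invariant probability measure. We write
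$$\phi(\mathbf n(x)g)=\sum_{n\ne0}\phi_n(g)e(nx).$$

Put $\delta=C^{-1/2}$, and let $\xi$ be a real linear form on the Lie algebra such that
$$\xi(H)\ll C,\qquad|\xi(E_\pm)|\asymp C,\qquad\xi(H)^2+\xi(E_+)\xi(E_-)=r^2+O(C).\tag{2.3}$$
Set $D_V=\delta(V-i\xi(V))$. We call $\phi\in\mathcal V$ *localized at* $\xi$ if
$$\|D_{V_1}\cdots D_{V_m}\phi\|\ll_m1\qquad(m\ge0,\ V_i\in\{H,E_+,E_-\}).$$
Define the bounded matrix
$$Z=C^{-1}\bigl(2\xi(H)H+\xi(E_-)E_++\xi(E_+)E_-\bigr).$$
Expanding $\Omega$ gives
$$\Omega=C\bigl(D_H^2+\tfrac12D_{E_+}D_{E_-}+\tfrac12D_{E_-}D_{E_+}\bigr)+iC(Z-i\xi(Z))-\xi(H)^2-\xi(E_+)\xi(E_-).$$
By (2.3), $(Z-i\xi(Z))\phi$ is therefore localized whenever $\phi$ is.

Fix a sufficiently small $s_0>0$. Since the lower left entry of $Z$ has size $\asymp1$, the expression $g=\mathbf n(x)\mathbf a(y)e^{sZ}$ with $|s|\le s_0$ gives coordinates on a subset of $G$. In these coordinates $dg\asymp y^{-2}\,dx\,dy\,ds$.

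Let $\mathcal L\phi$ be any linear combination or integral of left translates of $\phi$. A function on an interval is bounded by the mean of its modulus plus the integral of the modulus of its derivative. Apply this to $e^{-is\xi(Z)}\mathcal L\phi(ge^{sZ})$ and to $e^{-iv\xi(E_+)}\mathcal L\phi(g\mathbf n(v))$. For localized $\phi$ we get
$$|\mathcal L\phi(g)|\ll\sum_h\int_{-s_0}^{s_0}|\mathcal Lh(ge^{sZ})|\,ds,\qquad |\mathcal L\phi(g)|\ll\sum_h\frac1\delta\int_{-\delta}^{\delta}|\mathcal Lh(g\mathbf n(v))|\,dv.\tag{2.4}$$
Here and below $\sum_h$ runs over $O(1)$ functions localized at $\xi$, which depend only on $\phi$ and $\xi$.

Next we construct a localized function. Say that $\phi\in\mathcal V$ *corresponds to* $W\in C_c^\infty(0,\infty)$ if
$$\phi(\mathbf n(x)\mathbf a(y))=\sum_{n\ge1}A(n)n^{-1/2}W(2\pi ny)e(nx).\tag{2.5}$$
Such a function always exists. By a partition of unity we can write $W(2\pi y)=\sum_i\hat\nu_i(y)W_0(y_iy)$, where the sum is finite, $y_i>0$, and $\hat\nu_i(y)=\int\nu_i(x)e(xy)\,dx$ lies in $C_c^\infty(0,\infty)$. We then take
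$$\phi(g)=\sum_i\int_{\mathbb R}\nu_i(x)F(g\mathbf n(x)\mathbf a(y_i))\,dx.$$
This function transforms under $\Gamma_0(N)^*$ in the same way as $F$.

Long closed horocycles are equidistributed [14], so $\int_0^1|\phi(\mathbf n(x)\mathbf a(y))|^2dx\to\|\phi\|^2$ as $y\to0$. Thus Parseval's identity and (1.1) show that any $\phi$ corresponding to $W$ satisfies
$$\|\phi\|^2=\int_0^\infty|W(u)|^2\frac{du}u.\tag{2.6}$$
The functions $H\phi$, $E_+\phi$, $E_-\phi$ correspond respectively to
$$uW',\qquad iuW,\qquad iu^{-1}\bigl((u\partial_u-\tfrac12)^2+r^2\bigr)W.$$
The first two assertions follow from (2.5). The third follows from cuspidality and the identity $E_+E_-=-(H-\frac12)^2-r^2$ on $\mathcal V$.

Now choose
$$\xi(H)=-t,\qquad\xi(E_+)=C,\qquad\xi(E_-)=(r^2-t^2)/C\pm1,$$
with the plus sign exactly when $r^2\ge t^2$. Then (1.2) implies (2.3). Consider functions
$$W(u)=C^{1/4}u^{-it}w(\delta(u-C)),\tag{2.7}$$
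where $w$ is supported in $[0,1]$ and $w^{(m)}\ll_m1$. The operators $D_H$ and $D_{E_+}$ clearly preserve this class. So does $D_{E_-}$, because $E_--i\xi(E_-)$ acts as
$$iu^{-1}\Bigl\{(r^2-t^2)(1-u/C)-2it(H+it-\tfrac12)+(H+it-\tfrac12)^2\Bigr\}\mp i.$$
By (2.6), the functions corresponding to (2.7) are localized at $\xi$. Let $\phi$ be the one constructed above from a fixed nonzero $w\ge0$.

For $h\in\mathcal V$ put
$$\Phi_h(g)=q^{-1/2}\sum_{x\bmod q}\bar\chi(x)\,h(\mathbf n(x/q)\mathbf a(1/q)g).$$
Up to a constant factor of modulus one,
$$\Phi_\phi(\mathbf a(y))=\sum_n\chi(n)\phi_n(\mathbf a(y/q)).\tag{2.8}$$

We also need an expansion adapted to small $y$. Given $x$ prime to $q$, choose $v$ with $Nxv\equiv-1\pmod q$, and let $\sigma=\left(\begin{smallmatrix}(Nxv+1)/q&x\\Nv&q\end{smallmatrix}\right)$. As in the proof of the functional equation ([15, §5], [10, §2]), direct multiplication gives
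$$\sigma^*\mathbf w\,\mathbf n(v/q)\mathbf a(1/q)=\epsilon_q^{-1}\Bigl(\frac{Nv}q\Bigr)\mathbf n(x/q)\mathbf a(1/q)\mathbf w.$$
Put $\chi'=\chi\cdot\left(\frac{\cdot}q\right)$ and $\phi^\vee(g)=\phi(\mathbf wg\mathbf w^{-1})$. It follows that
$$|\Phi_\phi(\mathbf a(y))|=\Bigl|\sum_n\phi^\vee_n\bigl(\mathbf a(1/qy)\bigr)\,q^{-1/2}\sum_{v\bmod q}\chi'(v)e(nv/q)\Bigr|.\tag{2.9}$$
The function $\phi^\vee\in\mathcal V$ is localized at $\xi\circ\operatorname{Ad}\mathbf w$, which again satisfies (2.3).

Write $q=q_1q_2$, where $q_2$ is the product of the primes $p\,\|\,q$ at which $\chi$ is the Legendre symbol. Then $(q_1,q_2)=1$ and $\chi'$ has conductor $q_1$. Hence the normalized Gauss sum in (2.9) has modulus at most $q_2^{-1/2}(n,q_2)$.

By (2.8) and (2.9), $\Phi_\phi(\mathbf a(y))$ decays rapidly at $0$ and $\infty$. Its Mellin transform is $(q/2\pi)^sL(\frac12+s,f,\chi)\int_0^\infty W(u)u^{s-1}du$, up to a unimodular constant. At $s=it$ the last integral is $\asymp C^{-1/4}$. Therefore
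$$L(\tfrac12+it,f,\chi)\ll\sum_{Y\in2^{\mathbb Z}}I(Y),\qquad I(Y):=C^{1/4}\int_Y^{2Y}|\Phi_\phi(\mathbf a(y))|\frac{dy}y.\tag{2.10}$$
Large and small $Y$ will be treated in Section 3, and the remaining $Y$ in Section 4.

## 3. Estimates of Fourier coefficients

In this section $\phi$ is any function localized at any $\xi$ satisfying (2.3). Let $D\mid q$ and $X>0$, and put $y_0=C/X$ and $K(n)=D^{-1/2}(n,D)$. We shall show that
$$S(X):=C^{1/4}\sum_{n\ne0}K(n)\int_{y_0}^{2y_0}|\phi_n(\mathbf a(y))|\frac{dy}y$$
satisfies
$$S(X)^2\ll Q^\varepsilon\bigl(X+X^{1/4-\varepsilon}C^{3/4}\bigr)\qquad(X>0),\tag{3.1}$$
$$S(X)^2\ll Q^\varepsilon D^{-1}\bigl(CX+X^{3/2}\bigr)\qquad(C\le X\ll Q^2).\tag{3.2}$$
We note the elementary bounds
$$\sum_{0<|n|\le x}K(n)^2\ll q^\varepsilon x,\qquad\sum_{0<|n|\le x}K(n)\ll q^\varepsilon D^{-1/2}x.\tag{3.3}$$

Let $\omega_n(y)=1+\delta|2\pi ny-\xi(E_+)|$ and $\varrho_n=(1+|n|/X)^{-2}$. The operator $D_{E_+}$ multiplies $\phi_n(\mathbf a(y))$ by $i\delta(2\pi ny-\xi(E_+))$. Applying it twice and then using (2.4), we obtain
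$$|\phi_n(\mathbf a(y))|\ll\omega_n(y)^{-2}\sum_h\int_{-s_0}^{s_0}|h_n(\mathbf a(y)e^{sZ})|\,ds.\tag{3.4}$$
Moreover
$$\int_{y_0}^{2y_0}\omega_n(y)^{-2m}\frac{dy}y\ll\delta\varrho_n^m\qquad(m=1,2).\tag{3.5}$$
For $|n|\asymp X$ this follows by a change of variable. For the other $n$ we have $\omega_n(y)\gg\delta^{-1}(1+|n|/X)$ throughout the interval.

We first prove (3.1). For one of the functions $h$ in (3.4) put
$$B(n,y_0)=\int_{y_0}^{2y_0}\int_{-s_0}^{s_0}|h_n(\mathbf a(y)e^{sZ})|^2\,ds\,\frac{dy}y.$$
By (3.3)–(3.5) and the Cauchy–Schwarz inequality,
$$S(X)^2\ll q^\varepsilon X\sum_h\sum_n\varrho_nB(n,y_0).\tag{3.6}$$
The region $0\le x<1$, $y_0\le y\le2y_0$, $|s|\le s_0$ covers each point of $\Gamma\backslash G$ at most $O(1+y_0^{-1})$ times [7, Lemma 2.10]. Parseval's identity therefore gives
$$\sum_nB(n,y_0)\ll1+y_0.\tag{3.7}$$
This proves (3.1) when $y_0\le1$.

If $y_0>1$, the terms with $|n|>C$ contribute $O(1)$ to the sum in (3.6). It thus suffices to show that
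$$\sum_{|n|\le C}B(n,y_0)\ll(Cy_0)^\varepsilon y_0^{3/4}.\tag{3.8}$$
Put $P=y_0^{1/4}$. By (3.7) we may assume that $P$ exceeds a large multiple of $C^\varepsilon$. Let $p\equiv1\pmod N$ be a prime not dividing $n$, and put $u_i=p^ih_{np^{2i}}(\mathbf a(p^{-2i})g)$. Comparing Fourier coefficients in (2.2), with the representatives (2.1), gives
$$u_1=\Bigl(\lambda_p-p^{-1/2}\Bigl(\frac np\Bigr)\Bigr)u_0,\qquad u_0=\lambda_pu_1-u_2.$$
Use the first relation if $|\lambda_p|>2$ and the second otherwise. In both cases $|u_0|\ll|u_1|+|u_2|$, whence
$$B(n,y_0)\ll\sum_{i=1,2}p^{2i}B(np^{2i},y_0p^{-2i}).$$
For each $0<|n|\le C$ there are $\gg P/\log P$ such primes in $[P,2P]$. A given integer $np^{2i}$ arises from $O_\varepsilon(1)$ of them. Averaging over $p$ and using (3.7), we bound the left side of (3.8) by
$$\ll\frac{\log P}P\sum_{i=1,2}P^{2i}(1+y_0P^{-2i})\ll y_0^{3/4}\log P.$$
This proves (3.8), and hence (3.1).

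To prove (3.2), suppose that $y_0\le1$ and fix $n$ and $h$. Define
$$\Psi(g)=\omega_n(y)^{-2}\,h_n(g)/|h_n(g)|$$
if $h_n(g)\ne0$ and $g$ lies over $\mathbf n(x)\mathbf a(y)e^{sZ}$ with $y_0\le y\le2y_0$ and $|s|\le s_0$. Put $\Psi(g)=0$ elsewhere. Then $\Psi(\mathbf n(x)g)=e(nx)\Psi(g)$, and we may form the Poincaré series $\Theta(g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Psi(\gamma^*g)$. Unfolding gives
$$\int_{y_0}^{2y_0}\int_{-s_0}^{s_0}\omega_n(y)^{-2}|h_n(\mathbf a(y)e^{sZ})|\,ds\,\frac{dy}y\ll y_0|\langle h,\Theta\rangle|\ll y_0\|\Theta\|.\tag{3.9}$$

Let $\mathbf w_c=\left(\left(\begin{smallmatrix}0&-1/c\\c&0\end{smallmatrix}\right),(cz)^{1/2}\right)$. For $\gamma\in\Gamma$ with $c\ne0$ we have $\gamma^*=\left(\frac cd\right)\mathbf n(a/c)\mathbf w_c\mathbf n(d/c)$. Hence
$$\|\Theta\|^2=\int_{\Gamma_\infty\backslash G}|\Psi|^2dg+\sum_{\substack{c\ne0\\N\mid c}}\mathcal K(n;c)\int_G\Psi(\mathbf w_cg)\overline{\Psi(g)}\,dg,\tag{3.10}$$
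where
$$\mathcal K(n;c)=\sum_{\substack{d\bmod c,\ (d,c)=1\\d\equiv1\,(N)}}\Bigl(\frac cd\Bigr)e\Bigl(\frac{n(d+\bar d)}c\Bigr)\ll|c|^{1/2+\varepsilon}(n,c)^{1/2}.$$
This is the Weil–Salié bound, applied after detecting $d\equiv1\pmod N$ by characters (see [8, Chapters 11–12]).

By (3.5), the first integral in (3.10) is $O(y_0^{-1}\delta\varrho_n^2)$. For the second, note that $|\Psi(g)|$ depends only on the bottom row of $g$. This row is $y^{-1/2}\mathbf v(s)$, where $\mathbf v(s)=(0,1)e^{sZ}$. On the support of the integrand, write the bottom row of $\mathbf w_cg$ as $y'^{-1/2}\mathbf v(s')$. The determinant of the two rows is $\pm c$, so $c\ll y_0^{-1}$.

For fixed $y$ and $s$, the second row moves along a straight line as $x$ varies, with velocity $cy^{-1/2}\mathbf v(s)$. Since $\mathbf v(s)=\mathbf v(s')+O(s_0)$, the coordinate $y'$ is monotonic in $x$ and $|\partial_x\log y'|\asymp|c|$. Integrating first over $x$ and using (3.5) twice, we find that the second integral is $O(|c|^{-1}y_0^{-1}\delta^2\varrho_n^2)$. Thus
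$$\|\Theta\|^2\ll\varrho_n^2\bigl(\delta y_0^{-1}+\delta^2y_0^{-3/2-\varepsilon}|n|^\varepsilon\bigr).$$
Together with (3.3), (3.4) and (3.9) this gives
$$S(X)\ll Q^\varepsilon D^{-1/2}XC^{1/4}\bigl(\delta^{1/2}y_0^{1/2}+\delta y_0^{1/4}\bigr),$$
which is (3.2).

## 4. Amplification and estimates of character sums

We return to the particular $\phi$ and $\xi$ of Section 2. Our aim is to prove that, for all $Y>0$,
$$I(Y)^2\ll Q^\varepsilon\bigl(Q^{9/10}+C^{1/2}Y+q_2C^{1/2}Y^{-1}\bigr).\tag{4.1}$$
Applying the two inequalities (2.4) in succession gives
$$I(Y)\ll C^{3/4}\sum_h\int_{\mathcal U}|\Phi_h(g)|\,dg,\tag{4.2}$$
where
$$\mathcal U=\{\mathbf a(y)\mathbf n(v)e^{sZ}:\ Y\le y\le2Y,\ |v|\le\delta,\ |s|\le s_0\}\subset G.$$
We fix one of the functions $h$, and first express $\Phi_h$ through a vector-valued function of level $N$.

Let $\mathcal H$ be the space of functions $\mathbf u$ on primitive row vectors $v\in(\mathbb Z/q\mathbb Z)^2$ such that $\mathbf u(\lambda v)=\left(\frac\lambda q\right)\mathbf u(v)$ for all units $\lambda$. Its inner product is the sum over $\mathbb P^1(\mathbb Z/q\mathbb Z)$. Matrices in $SL_2(\mathbb Q)$ with denominator prime to $q$ act unitarily on $\mathcal H$ by $(\rho(\gamma)\mathbf u)(v)=\mathbf u(v\gamma)$.

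If $\sigma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ and $q\mid b$, then
$$\mathbf a(1/q)\sigma^*\mathbf a(q)=\Bigl(\frac qd\Bigr)\left(\begin{smallmatrix}a&b/q\\cq&d\end{smallmatrix}\right)^*,$$
and $\left(\frac qd\right)=\left(\frac aq\right)$ by quadratic reciprocity. Also $\Gamma$ maps onto $SL_2(\mathbb Z/q\mathbb Z)$. We may therefore define $\mathbf h:\mathfrak G\to\mathcal H$ by
$$\mathbf h(g)(v)=h(\mathbf a(1/q)\sigma^*g)\qquad\bigl(\sigma\in\Gamma,\ (1,0)\sigma\equiv v\bmod q\bigr).$$
It satisfies
$$\mathbf h(\sigma^*g)=\rho(\sigma)\mathbf h(g)\quad(\sigma\in\Gamma),\qquad\int_{\Gamma\backslash G}\|\mathbf h(g)\|^2dg=|\mathbb P^1(\mathbb Z/q\mathbb Z)|\,\|h\|^2\ll q^{1+\varepsilon}.\tag{4.3}$$
Moreover $\Phi_h(g)=\langle\mathbf h(g),\mathbf e\rangle$, where
$$\mathbf e(v_1,v_2)=q^{-1/2}\overline{\chi'}(v_1)\chi(v_2),\qquad\|\mathbf e\|\le1.$$

For primes $p\equiv1\pmod N$ with $p\nmid q$ we claim that
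$$\sum_{\gamma\in\Gamma\backslash\Lambda_p}\rho(\gamma)^{-1}\mathbf h(\gamma^*g)=\Bigl(\frac pq\Bigr)p\lambda_p\mathbf h(g).\tag{4.4}$$
Both sides obey the transformation law in (4.3), so it is enough to compare their values at $v=(1,0)$. Use the representatives (2.1) with $b$ replaced by $qb$. Each term is then the corresponding term of (2.2), evaluated at $\mathbf a(1/q)g$, times a sign. For representatives of the first and third kinds the sign is $\left(\frac pq\right)$, by homogeneity in $v$. For the second kind it is $\left(\frac qp\right)=\left(\frac pq\right)$. This proves (4.4).

The cosets in $\Gamma\backslash\Lambda_{p^i}$ correspond to the vertices at distance $2i$ from a base vertex in the $(p+1)$-regular tree. If we apply (4.4) twice, the coset $\Gamma$ therefore occurs $p^2+p$ times. Each of these terms equals $\mathbf h(g)$, because $(\gamma^*)^{-1}=(\gamma^{-1})^*$. Every coset in $\Lambda_p$ occurs $p-1$ times, and every coset in $\Lambda_{p^2}$ once, with unimodular factors.

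Use (4.4) if $|\lambda_p|\ge\frac12$, and its iterate if $|\lambda_p|<\frac12$. In either case
$$|\Phi_h(g)|\le2\sum_{\ell\in\{p,p^2\}}\frac1\ell\sum_{\gamma\in\Gamma\backslash\Lambda_\ell}|\langle\mathbf h(\gamma g),\rho(\gamma)\mathbf e\rangle|.\tag{4.5}$$
The absolute values do not depend on the choice of lifts, so from now on we work in $G$.

Let $P$ be a sufficiently large constant multiple of $Q^{1/10}$. Let $\mathcal P$ be the set of primes $p\in[P,2P]$ with $p\equiv1\pmod N$ and $p\nmid q$, so that $|\mathcal P|\gg P/\log P$. Put $\nu(\gamma)=1/\ell$ if $\gamma\in\Lambda_\ell$ with $\ell=p$ or $p^2$ for some $p\in\mathcal P$, and $\nu(\gamma)=0$ otherwise. Summing (4.5) over $\mathcal P$ and folding the integral, we obtain
$$|\mathcal P|\int_{\mathcal U}|\Phi_h|\,dg\le2\int_{\Gamma\backslash G}\sum_\gamma\nu(\gamma)1_{\gamma\mathcal U}(g)\,|\langle\mathbf h(g),\rho(\gamma)\mathbf e\rangle|\,dg.$$
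In any Hilbert space, for $\nu_i\ge0$,
$$\Bigl(\sum_i\nu_i|\langle\mathbf u,\mathbf e_i\rangle|\Bigr)^2\le\|\mathbf u\|^2\sum_{i,j}\nu_i\nu_j|\langle\mathbf e_i,\mathbf e_j\rangle|.$$
We apply this for each $g$, and then use the Cauchy–Schwarz inequality and (4.3). The result is
$$\Bigl(\int_{\mathcal U}|\Phi_h|\,dg\Bigr)^2\ll\frac{qQ^\varepsilon}{P^2}\sum_\gamma\nu_2(\gamma)\,|M(\gamma)|\operatorname{vol}(\mathcal U\cap\gamma^{-1}\mathcal U),\tag{4.6}$$
where
$$M(\gamma)=\langle\rho(\gamma)\mathbf e,\mathbf e\rangle,\qquad\nu_2(\gamma)=\sum_{\Gamma\gamma_1}\nu(\gamma_1)\nu(\gamma_1\gamma).$$

If two vertices of the tree are at distance $2l$, at most $2p^{i+j-l}$ vertices are at distance $2i$ from the first and $2j$ from the second. Hence $\nu_2\ll P$ on $\Gamma$, and $\nu_2\ll1/\ell$ on $\Lambda_\ell$ for $\ell>1$. The only denominators that occur are
$$\ell=p^ip'^j\qquad(p,p'\in\mathcal P,\ 0\le i,j\le2).\tag{4.7}$$
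There are $O(P^2)$ of them, each is $O(P^4)$, and the sum of their reciprocals is $O(1)$.

Write $\gamma=\ell^{-1}\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, with integers satisfying $ad-bc=\ell^2$. Then
$$|M(\gamma)|=\frac1q\Bigl|\sum_{x\bmod q}\bar\chi(x)\chi(b+dx)\overline{\chi'}(a+cx)\Bigr|\le1.$$
We shall need the bounds
$$M(\gamma)\ll q^{-1/2+\varepsilon}(q,bc)(q,a,d),\tag{4.8}$$
$$|M(\gamma)|\le\frac{(q,b)}q\quad(c=0),\qquad|M(\gamma)|\le\frac{(q_1,c)}{q_1}\quad(b=0).\tag{4.9}$$
The sum factors over the prime powers $p^m\,\|\,q$, all of which are odd.

For $m=1$ the factor required in (4.8) is trivial if $p\mid bc$ or $p\mid(a,d)$. Otherwise either $p\nmid a$ and the summand has a nontrivial character at $x=0$, or $p\nmid d$ and it has one at $x=-b/d$. Weil's bound then gives $O(p^{1/2})$.

For $m\ge2$ the summand is $\chi\bigl((b+dx)/(x(a+cx))\bigr)$ times a function of $x$ modulo $p$. We use the elementary stationary phase method [8, §12.3]. Summation over classes modulo $p^{\lceil m/2\rceil}$ leaves only those $x$ for which
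$$cdx^2+2bcx+ab\equiv0\pmod{p^{\lfloor m/2\rfloor}}.$$
The discriminant is $-4bc\ell^2$.

- If $p\nmid bc$, there are at most two roots and they are simple. The sum is $O(p^{m/2})$, with a quadratic Gauss sum appearing when $m$ is odd.
- If $p^e\,\|\,bc$ with $1\le e<m$, there are at most $2p^{e/2}$ roots. The sum is at most $2p^{(m+1+e)/2}\le2p^{m/2+e}$ in modulus.
- If $p^m\mid bc$, the trivial bound suffices.

This proves (4.8).

When $c=0$ the sum is a Ramanujan sum up to a unimodular factor, which gives the first part of (4.9). When $b=0$ it reduces to $\sum_{(x,q)=1}\overline{\chi'}(a+cx)$. At $p^m\,\|\,q_1$ the character $\chi'$ is primitive. The local sum over all $x$ then vanishes unless $p^m\mid c$, and the sum over multiples of $p$ vanishes unless $p^{m-1}\mid c$. Hence the local factor is at most $(p^m,c)$. Estimating trivially at $q_2$ gives the second part of (4.9).

It remains to estimate the volumes in (4.6). For our choice of $\xi$,
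$$Z=\begin{pmatrix}\alpha&\beta\\1&-\alpha\end{pmatrix},\qquad|\alpha|\le1,\quad|\beta|\asymp1.$$
If $g=\mathbf a(y)\mathbf n(v)e^{sZ}\in\mathcal U$, then $gZg^{-1}=\mathbf a(y)(Z+O(\delta))\mathbf a(y)^{-1}$, whose upper left entry is $\alpha+O(\delta)$. Suppose that also $\gamma g\in\mathcal U$. Then $\mathbf a(y)^{-1}\gamma\mathbf a(y)$ is bounded, so that
$$a,d\ll\ell,\qquad b\ll\ell Y,\qquad c\ll\ell/Y.\tag{4.10}$$
Computing the upper left entry of $\gamma gZg^{-1}\gamma^{-1}$, we further obtain
$$2\alpha bc+bd/y-\beta acy\ll\delta\ell^2.\tag{4.11}$$
Let $\mu(\gamma)$ be the measure, with respect to $dy/y$, of the set of $y\in[Y,2Y]$ satisfying (4.11). The volume in (4.6) is $O(\delta\mu(\gamma))$. We claim that the sum
$$\Sigma(\ell)=\sum_\gamma|M(\gamma)|\mu(\gamma),$$
taken over $\gamma\in\Lambda_\ell$ satisfying (4.10), obeys
$$\Sigma(\ell)\ll Q^\varepsilon\Bigl(1+\frac{\ell^2}{Q^{1/2}}+\frac{\ell\delta Y}q+\frac{\ell\delta}{q_1Y}\Bigr).\tag{4.12}$$
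There are three cases.

*The case $bc=0$.* Here $ad=\ell^2$, so there are $O(\ell^\varepsilon)$ pairs $(a,d)$, and $|a|\asymp|d|\asymp\ell$. By (4.11), $c=0$ implies $b\ll\ell\delta Y$, while $b=0$ implies $c\ll\ell\delta/Y$. Summation of (4.9) gives the first, third and fourth terms of (4.12).

*The case $ad=0$.* There are $O(\ell^\varepsilon)$ pairs $(b,c)$. They satisfy $|b|\asymp\ell Y$, $|c|\asymp\ell/Y$ and $(q,bc)=1$. For fixed $y$, (4.11) confines the remaining diagonal entry to an interval of length $O(\delta\ell)$. Classify this entry by its greatest common divisor $D$ with $q$. By (4.8) the contribution is
$$\ll Q^\varepsilon\sum_{D\mid q}(1+\delta\ell/D)\min(1,Dq^{-1/2})\ll Q^\varepsilon(1+\ell Q^{-1/2}).$$

*The case $abcd\ne0$.* Put $m=bc$ and $x=m/\ell^2$. Then $m\ll\ell^2$, and each $m$ comes from $O(\ell^\varepsilon)$ matrices. After multiplication by $y/(Y\ell^2)$, (4.11) says that a polynomial of degree at most two in $y/Y$ is $O(\delta)$. Its discriminant is
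$$\Delta=4x(\beta+\beta'x),\qquad\beta'=\alpha^2+\beta.$$
Completing the square gives $\mu(\gamma)\ll\min(1,\delta|\Delta|^{-1/2})$.

If $|\beta'x|\le|\beta|/2$, then $|\Delta|\gg|x|$. Otherwise $|\Delta|\gg|x+\beta/\beta'|$. Thus there is a real number $m_0$, independent of $\gamma\in\Lambda_\ell$, such that
$$\mu(\gamma)\ll\min(1,\delta\ell|m|^{-1/2})+\min(1,\delta\ell|m-m_0|^{-1/2}).$$
The sum of the right side over the $m\ll\ell^2$ in one residue class modulo $D$ is $O(1+\delta\ell^2/D)$.

Now put $D=(q,m(m+\ell^2))$. Since $(\ell,q)=1$, we have $(q,bc)(q,a,d)\le D$, and for given $D$ the number $m$ lies in $O(D^\varepsilon)$ classes modulo $D$. The contribution of this case is therefore
$$\ll Q^\varepsilon\sum_{D\mid q}(1+\delta\ell^2/D)\min(1,Dq^{-1/2})\ll Q^\varepsilon(1+\ell^2Q^{-1/2}).$$
This completes the proof of (4.12).

Combining (4.2), (4.6) and (4.12), and summing over the denominators (4.7), we obtain
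$$I(Y)^2\ll\frac{Q^{1+\varepsilon}}{P^2}\Bigl(P\,\Sigma(1)+\sum_{\ell>1}\frac{\Sigma(\ell)}\ell\Bigr)\ll Q^{1+\varepsilon}\Bigl(\frac1P+\frac{P^4}{Q^{1/2}}+\frac{\delta Y}q+\frac\delta{q_1Y}\Bigr).$$
Since $P\asymp Q^{1/10}$, this is (4.1).

## 5. Completion of proof

We split the sum in (2.10) at the points
$$Y_1=q_2C^{1/2}Q^{-9/10},\qquad Y_2=C^{-1/2}Q^{9/10},$$
which satisfy $Y_1\le Y_2$. For each of the $O(\log2Q)$ dyadic values $Y_1\le Y\le Y_2$, (4.1) gives $I(Y)\ll Q^{9/20+\varepsilon}$.

If $Y>Y_2$, then (2.8) gives $I(Y)\le S(X)$, with $D=1$ and
$$X=Q/Y\le C^{1/2}Q^{1/10}.$$
By (3.1) the sum over these $Y$ is dominated by geometric series. It is
$$\ll Q^\varepsilon\bigl(C^{1/2}Q^{1/10}+C^{7/8}Q^{1/40}\bigr)^{1/2}\ll Q^{9/20+\varepsilon}.$$

If $Y<Y_1$, then (2.9) gives $I(Y)\le S(X)$, where $S$ is now formed with $\phi^\vee$, $D=q_2$ and
$$X=2QY\le2X_1,\qquad X_1:=q_2C^{1/2}Q^{1/10}\le Q^{11/10}C^{-1/2}.$$
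By (3.1), the terms with $X\le C$ contribute
$$\ll Q^\varepsilon\bigl(X_1^{1/4}C^{3/4}\bigr)^{1/2}=Q^\varepsilon\bigl(q_2^{1/4}C^{7/8}Q^{1/40}\bigr)^{1/2}\ll Q^{9/20+\varepsilon}.$$
There remain $O(\log2Q)$ terms with $C<X\le2X_1$. If $C\ge Q^{2/5}$, then $X_1\le Q^{9/10}$, and (3.1) gives $S(X)^2\ll Q^{9/10+\varepsilon}$. If $C<Q^{2/5}$, we use (3.2) instead and find that
$$S(X)^2\ll Q^\varepsilon\bigl(C^{3/2}Q^{1/10}+C^{1/4}Q^{13/20}\bigr)\ll Q^{3/4+\varepsilon}.$$
All three ranges in (2.10) therefore contribute $O(Q^{9/20+\varepsilon})$, which proves (1.6). ∎
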